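\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cL}{\mathscr L}
\newcommand{\cW}{\mathscr W}
\newcommand{\cJ}{\mathscr J}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

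\title[Integral self-extensions over symmetric groups]{On integral self-extensions of irreducible modules over symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. It was recently proved that irreducible $\F_p\Si_n$-modules have no non-split self-extensions. We show that all but $\exp(O(\log^2n))$ of them have none even over $\Z\Si_n$. This bound is sharp up to the constant in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p>2$. The irreducible $\F_p\Si_n$-modules $D^\la$ are labeled by the $p$-regular partitions $\la$ of $n$, and there are $\exp(\Theta(\sqrt n))$ of them. Here and below, all constants depend only on $p$. Our starting point is the former Kleshchev--Martin conjecture:

\begin{Theorem}\label{TKM} {\rm\cite{BM,BSW}}
We have $\Ext^1_{\F_p\Si_n}(D^\la,D^\la)=0$ for all $\la$.
\end{Theorem}

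Geranios, Kleshchev and Morotti \cite{GKM} proved this for RoCK blocks, for blocks of weight at most $7$, and for partitions with at most $p+2$ parts. The general case is due to Boehmler and Marczinzik \cite{BM}. Brundan, Savage and Webster \cite{BSW} extended their argument to cyclotomic KLR algebras.

In this paper we allow extensions which are not annihilated by $p$. Let $0\to D^\la\to M\to D^\la\to0$ be an exact sequence of $\Z\Si_n$-modules. Either $pM=0$, or $M$ is free over $\Z/p^2$, in which case $M$ is called a \emph{lift} of $D^\la$. By Theorem~\ref{TKM}, the group $\Ext^1_{\Z\Si_n}(D^\la,D^\la)$ has order $p$ if $D^\la$ has a lift, and is zero otherwise. Let $\cL_n$ be the set of $\la$ for which it is non-zero.

Irreducible Specht modules, classified in \cite{F}, have lifts. So do some other modules, for example $D^{(n-1,1)}$ when $p^2\mid n$. Our main result says that Theorem~\ref{TKM} nevertheless holds over $\Z$ with very few exceptions, and determines the order of growth of the logarithm of their number.

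\begin{MainTheorem}\label{TA}
There are constants $C>c>0$ such that, for all large $n$, the number of irreducible $\F_p\Si_n$-modules $D$ with $\Ext^1_{\Z\Si_n}(D,D)\neq0$ lies between $e^{c\log^2n}$ and $e^{C\log^2n}$.
\end{MainTheorem}

We do not obtain an explicit list of the exceptions. For lifts modulo $p^2$ over finite groups of Lie type, see \cite{TZ}.

The proof of Theorem~\ref{TA} goes through its analogue for general linear groups. Let $\cW_n$ be the set of partitions $\la$ of $n$ for which the irreducible module $L(\la')$ over the Schur algebra $S(n,n)$ lifts to $\Z/p^2$. Equivalently, the first Jantzen layer of the Weyl module $\De(\la')$ is zero, see \S\ref{SSWeyl}.

\begin{MainTheorem}\label{TB}
We have $\cW_n\subseteq\cL_n$ and $|\cW_n|=\exp(\Theta(\log^2n))$.
\end{MainTheorem}

Both theorems are deduced in Section~\ref{SCount} from two structural results. For $\la$ in a RoCK block, let $\la^{[1]},\dots,\la^{[p]}$ be the components of its $p$-quotient, from the longest runner to the shortest. Then $\la$ is $p$-regular if and only if $\la^{[p]}=\varnothing$. In Section~\ref{SRoCK} we prove:

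\begin{MainTheorem}\label{TC}
If $\la\in\cL_n$ lies in a RoCK block, then $\la^{[k]}=\varnothing$ for $k\neq1,p-1$. In a given RoCK block, at most $|\cW_a|\,|\cW_b|$ such partitions have $|\la^{[1]}|=a$ and $|\la^{[p-1]}|=b$.
\end{MainTheorem}

Write $f_i^*\la:=\tilde f_i^{\phi_i(\la)}\la$ for the maximal power of a crystal operator. Let $\cJ$ be the set of $p$-regular partitions whose irreducible module over the complex Hecke algebra at a primitive $p$th root of unity is isomorphic to a Specht module. In Section~\ref{SConnect} we prove:

\begin{MainTheorem}\label{TD}
Every $\la\in\cL_n$ is taken into $\cJ$ by a sequence of $O(\log n)$ operators $f_i^*$.
\end{MainTheorem}

Several ideas come from earlier work. Self-extensions are transported by maximal translation functors in \cite{GKM}, and irreducible Specht modules are moved to RoCK blocks in \cite{F}. In Section~\ref{STwo} we follow sums of Jucys--Murphy elements of a fixed residue through reflections, adapting the method of \cite{BM,BSW} to lifts.

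\section{Preliminaries}

Put $\cL:=\bigcup_n\cL_n$ and $\cW:=\bigcup_n\cW_n$, and let $\val$ be the $p$-adic valuation. If a direct sum of modules lifts, then so does each summand. Indeed, the off-diagonal blocks of the matrices of the lift are divisible by $p$, so the diagonal blocks are representations over $\Z/p^2$.

\subsection{Partitions and abaci}
The \emph{beads} of $\la$ are the integers $\la_a-a$ for $a\geq1$, and the other integers are its \emph{gaps}. \emph{Runner} $l$ is the class $l+p\Z$. A \emph{hook} consists of a gap $g$ and a bead $y>g$, and has length $y-g$. A runner is \emph{flush} if it contains no hook. Adding an $i$-node moves a bead one step, from runner $i-1$ to runner $i$. The $p$-weight of $\la$ is denoted $\wt(\la)$.

Let $q_l$ be the first gap on runner $l$ of the core of $\la$. Arrange the numbers $q_l/p$ as
$$Q_1>Q_2>\dots>Q_p,$$
and say that the runner giving $Q_k$ has \emph{rank} $k$. When working with a RoCK block we assume that $Q_k-Q_{k+1}>\wt(\la)$ for all $k$. This can be arranged by reflections which just interchange runners.

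\subsection{Crystal operators}
We use the signature rule and the notation $\eps_i,\phi_i,\tilde e_i,\tilde f_i$ of \cite[\S2.3]{GKM}. Thus a removable node cancels against the nearest uncancelled addable node of the same residue above it. We call $f_i^*$ and $e_i^*:\la\mapsto\tilde e_i^{\eps_i(\la)}\la$ the \emph{star operators}. The operator $f_i^*$ (resp.\ $e_i^*$) is a \emph{reflection} at $\la$ if $\eps_i(\la)=0$ (resp.\ $\phi_i(\la)=0$). We have
\begin{equation}\label{EWt}
\phi_i(\la)-\eps_i(\la)=\frac{q_{i-1}+1-q_i}p,\qquad
\wt(e_i^*\la)=\wt(f_i^*\la)=\wt(\la)-\eps_i(\la)\phi_i(\la).
\end{equation}

The $p$-regular partitions form the basic crystal of $\widehat{\mathfrak{sl}}_p$ \cite{MM}. So operators for non-adjacent residues commute, and the components for two adjacent residues are crystals of semistandard $\mathfrak{sl}_3$-tableaux. In particular, the $f_i^*$ satisfy the braid relations.

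\begin{Lemma}\label{LA2}
Let $j=i\pm1$, and let $\nu$ be $p$-regular with $\eps_i(\nu)=\eps_i(e_j^*\nu)=0$. Put $a:=\eps_j(\nu)$ and $\la:=\tilde f_i^r\nu$, where $0<r<\phi_i(\nu)$.
\begin{enumerate}
\item[(i)] If $r<a$, then $\mu:=e_i^*e_j^*\la$ has $\eps_j(\mu)=r$, $\phi_j(\mu)\geq a-r$ and $e_j^*\mu=e_j^*\nu$.
\item[(ii)] If $r>a$, then $\mu:=f_i^*f_j^*\la$ has $\eps_j(\mu)=r-a$, $\phi_j(\mu)=\phi_i(\la)$ and $e_j^*\mu=f_i^*f_j^*\nu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Identify $(j,i)$ with $(1,2)$, and write tableaux by rows. The assumptions say that $\nu=(1^A2^a;2^b)$ with $a+b=\phi_i(\nu)$. In (i) we get $\la=(1^A2^{a-r}3^r;2^b)$ and $\mu=(1^{A+a-r}2^r;2^b)$. In (ii), with $s:=a+b-r$, we get $\la=(1^A3^a;2^s3^{r-a})$ and $\mu=(1^s2^{r-a}3^{A+a-b};3^b)$. The assertions can be read off these tableaux.
\end{proof}

We say that $\la$ is \emph{split} along a set $S$ of runners if every gap on $S$ is greater than every bead off $S$. The runners in $S$, taken by themselves, then display the \emph{upper partition} of $\la$, and the other runners display the \emph{lower partition}. If $Q_k-Q_{k+1}>\wt(\la)$, then $\la$ is split along the runners of ranks $1,\dots,k$.

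\begin{Lemma}\label{LSplit}
Let $\la$ be $p$-regular and split along $S$, where $0<|S|<p$.
\begin{enumerate}
\item[(i)] There are reflections, preserving the upper and lower partitions, which make the distance between the gaps on $S$ and the beads off $S$ arbitrarily large, and make adjacent any two given runners that are cyclically consecutive in $S$ or in its complement.
\item[(ii)] Star operators take $\la$ to a split partition with the same upper partition and empty lower partition.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If runner $i-1$ is in $S$ and runner $i$ is not, there is no $i$-removable node, and $f_i^*$ interchanges the two runners. Repeat such interchanges.

(ii) The lower partition is $(p-|S|)$-regular. If it is non-empty, it has a normal node. Make the two relevant runners adjacent, apply $e_i^*$, and use induction.
\end{proof}

By (i), any star operator on the upper or lower partition, defined by the signature rule for the smaller number of runners, is induced by star operators on $\la$.

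\subsection{Weyl modules}\label{SSWeyl}
Let $\De^k$ be the terms of the Jantzen filtration of $\De(\la')$. Then $\la\in\cW$ if and only if $\De^1=\De^2$. Indeed, if $\De^1=\De^2$, the image of the contravariant form modulo $p^2$ is a lift. Conversely, a lift is a highest weight module, and so is a quotient of the Weyl lattice modulo $p^2$. The kernel has no composition factor $L(\la')$. So the form maps it to zero in the dual module, whose socle is $L(\la')$. This gives $\De^1=\De^2$.

The Jantzen sum formula \cite[\S5.2]{Ma} reads
\begin{equation}\label{ESum}
\sum_{k\geq1}[\De^k]=\sum\pm\big(\val(y-g)-\val(x-g)\big)[\De(\ka')].
\end{equation}
The sum is over $g<x<y<g'$ with $g+g'=x+y$, where $x,y$ are beads and $g,g'$ are gaps of $\la$. The partition $\ka$ is obtained by moving $x$ to $g$ and $y$ to $g'$, and the sign is that of the permutation needed to reorder the beads. We call $[g,g']$ the \emph{window} of the term. If one term is below another in the dominance order, its window is contained in that of the other. If some irreducible module has multiplicity exactly $1$ in (\ref{ESum}), then $\la\notin\cW$.

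\begin{Lemma}\label{LWindow}
Suppose that (\ref{ESum}) has a non-zero term whose window contains no hook of length divisible by $p^2$. Then $\la\notin\cW$.
\end{Lemma}
\begin{proof}
Take a dominance-minimal non-zero term $\ka$ below the given one. Its coefficient is $\pm1$, and equals the multiplicity of $L(\ka')$ in (\ref{ESum}).
\end{proof}

\begin{Lemma}\label{LTwoRows}
Let $\la\in\cW$ and $d_a:=\la_a-\la_{a+1}+1$. If $d_1\equiv\dots\equiv d_k\equiv-p\pmod{p^2}$, then $d_1\geq2^{k-1}$.
\end{Lemma}
\begin{proof}
We show by induction on $a<k$ that $d_{a+1}\leq d_a/2$. Put $d:=d_a$, $j:=\val(d+p)-1$ and $t:=p^j$. Then $t\leq d/2$, so $t<d_{a-1}$ if $a>1$. It suffices to exclude $t<d_{a+1}$.

Assume $t<d_{a+1}$. For $0\leq u<t$, let $\ka_u$ be obtained from $\la$ by moving $t-u$ nodes from row $a+1$ to row $a$. These are the only terms of (\ref{ESum}) below $\ka_0$, and their coefficients are $\val(d+t-u)-\val(t-u)$. By row and column removal \cite{J2},
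$$[\De(\ka_u'):L(\ka_0')]=[S^{(s-u,u)}:D^{(s)}],\qquad s:=d+2t-1.$$
By \cite[24.15]{J1}, this is $1$ if each $p$-adic digit of $u$ is either $0$ or the corresponding digit of $t-p$, and it is $0$ otherwise. The set of such $u$ is stable under $u\mapsto\bar u:=t-p-u$. Now $\val(d+t-u)=\val(\bar u)$, except that it is $j+1$ for $\bar u=0$. Also $\val(t-u)=\val(u)$, except that it is $j$ for $u=0$. So $L(\ka_0')$ has multiplicity $1$ in (\ref{ESum}), a contradiction.
\end{proof}

\subsection{Translation functors}
Let $M$ be a lift of $D^\la$. For $r=\phi_i(\la)$, the appropriate block component of the module induced from $M\boxtimes\mathbf 1_{\Si_r}$ is a lift of $D^{f_i^*\la}$. For $r=\eps_i(\la)$, the appropriate block component of the restriction of $M$ to $\Si_{n-r}\times\Si_r$ is projective over $(\Z/p^2)\Si_r$, since this holds modulo $p$. Its $\Si_r$-invariants are therefore a lift of $D^{e_i^*\la}$. See \cite[\S\S8.3, 11.2]{K} for the statements modulo $p$.

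\begin{Lemma}\label{LClosed}
We have $\cW\subseteq\cL$. Both sets are closed under the star operators, and $\cL$ is closed under the Mullineux involution.
\end{Lemma}
\begin{proof}
The assertions about $\cL$ alone follow from the above and from tensoring with the sign.

Suppose that $L=L(\tau)\otimes L(p\sigma)$ lifts, with $\tau$ restricted and $\sigma\neq\varnothing$. Work with $GL_N$ for large $N$, and take the sum of the weight spaces whose last $|\tau|$ coordinates equal $1$. This shows that a non-zero multiple of $L(p\sigma)$ lifts, hence so does $L(p\sigma)$. Let $m$ be the last non-zero part of $p\sigma$, let $\al$ be the corresponding simple root, and put $j:=p^{\val(m)-1}$. The weight $p\sigma-j\al$ has multiplicity one in $\De(p\sigma)$, and the form on it is $\binom mj$, of valuation $1$. This contradicts $\De^1=\De^2$. So every $\la\in\cW$ is $p$-regular, and the Schur functor gives $\la\in\cL$.

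The $i$-induction and $i$-restriction functors on polynomial representations \cite{HTY} are block components of functors defined over $\Z_p$, and they preserve freeness over $\Z/p^2$. A maximal non-zero power of one of them takes an irreducible module to a direct sum of copies of an irreducible module \cite[Lemma 5.13]{CR}. If the former lifts, the latter lifts and so is restricted. The Schur functor identifies its label as $f_i^*\la$ or $e_i^*\la$.
\end{proof}

\begin{Lemma}\label{LFew}
Let $\la\in\cL$. If the beads beyond the first gap of $\la$ occupy at most $p-2$ runners, then $\la\in\cW$.
\end{Lemma}
\begin{proof}
We first show, by induction on $|\la|$, that a lift $M$ of $D^\la$ is a quotient of the Specht lattice $S^\la_{\Z_p}$. Choose $i$ with $r:=\eps_i(\la)>0$. Then $\nu:=e_i^*\la$ satisfies the hypothesis. Indeed, either runner $i-1$ is already occupied beyond the first gap, or all such beads on runner $i$ move.

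By induction and Frobenius reciprocity, $M$ is a quotient of the block component of the lattice induced from $S^\nu_{\Z_p}\boxtimes\mathbf 1_{\Si_r}$. This has a filtration by the lattices $S^\ka_{\Z_p}$, each occurring once, with $\ka$ obtained by adding $r$ nodes of residue $i$ to $\nu$ \cite{JP}. Each $\ka$ occupies at most $p-1$ runners beyond its first gap, so it is $p$-regular and $S^\ka$ has head $D^\ka$. Hence only $\ka=\la$ contributes to the induced filtration of $M$, proving the claim.

The argument in \S\ref{SSWeyl} now shows that the first Jantzen layer of $S^\la$ is zero. So $\De^1/\De^2$ has no restricted composition factor. But a composition factor $L(\ka')$ of $\De(\la')$ has $\ka\unrhd\la$, with the same core. Such a $\ka$ again occupies at most $p-2$ runners, and so is $p$-regular. Thus $\De^1=\De^2$.
\end{proof}

\subsection{Irreducible Specht modules}\label{SSJ}
The complex Hecke algebra at a primitive $p$th root of unity has the same branching crystal and Mullineux involution as $\F_p\Si_n$ \cite{Br}. By \cite{F,Ly}, its Specht module $S^\pi$ is irreducible if and only if every non-flush runner of $\pi$ is of one of the following two kinds:
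\begin{itemize}
\item \emph{high}: all beads on other runners precede its first gap;
\item \emph{low}: all gaps on other runners follow its last bead.
\end{itemize}
A high non-flush runner has rank $1$, and a low one has rank $p$. If this irreducible module has label $\nu\in\cJ$, we call $\pi$ a \emph{Specht label} of $\nu$.

By the branching rule, $\eps_i(\nu)$ and $\phi_i(\nu)$ count the $i$-removable and $i$-addable nodes of $\pi$, and the star operators remove or add all of them. So $\cJ$ is closed under star operators, and a reflection interchanges two runners of $\pi$. Conjugating $\pi$ shows that $\cJ$ is closed under the Mullineux involution.

In a RoCK block, the Specht labels are the $\pi$ with $\pi^{[k]}=\varnothing$ for $k\neq1,p$. The decomposition numbers of \cite{CT,LM} give
\begin{equation}\label{ELabel}
\nu^{[1]}=\pi^{[1]},\qquad\nu^{[p-1]}=(\pi^{[p]})',\qquad\nu^{[k]}=\varnothing\ \text{ otherwise}.
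\end{equation}

\begin{Lemma}\label{LJ}
Let $\nu\in\cJ$. If $\eps_i(\nu)>0$, then $\phi_i(\nu)\leq1$. Consequently, a star operator changes each $Q_k$ by $O(1)$, and $\nu$ can be taken to a RoCK block by reflections.
\end{Lemma}
\begin{proof}
Suppose that, for a Specht label, moving a bead from $x-1$ to $x$ adds an $i$-node and moving a bead from $y$ to $y-1$ removes one. If $y>x$, then runner $i$ is neither flush nor low, so it is high. If $y<x$, then runner $i-1$ is low. In both cases $x-1$ is the last bead on runner $i-1$ and $x$ is the first gap on runner $i$. So there is only one $i$-addable node.

Thus the number of nodes moved by a star operator is within $1$ of either $0$ or $|\phi_i-\eps_i|$, and the second assertion follows from (\ref{EWt}). Finally, $f_i^*$ is a reflection whenever $\phi_i>\eps_i$, and such steps take any core to a RoCK core \cite[Lemma 3.1]{F}.
\end{proof}

\section{Lifts for RoCK blocks}\label{SRoCK}

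Theorem~\ref{TC} follows from Proposition~\ref{PTransfer} and Corollary~\ref{CRoCK}(i).

\begin{Proposition}\label{PTransfer}
In a RoCK block, the number of $\la\in\cL$ with $|\la^{[k]}|=d_k$ for $k=1,\dots,p-1$ is at most $\prod_k|\cW_{d_k}|$.
\end{Proposition}
\begin{proof}
By \cite[Theorem A]{HM}, $\Z_{(p)}\Si_n$ has a presentation on the generators of the level one cyclotomic KLR algebra. Its relations differ from the homogeneous KLR relations only by terms which are $p$ times elements of smaller degree.

Let $M$ be a lift of $D^\la$. Choose a basis of $M$ lifting a homogeneous basis of $D^\la$; this grades the matrices. Replace the matrix of each generator by its homogeneous component of the degree of that generator. The discarded components are divisible by $p$. So, taking in each relation the component of its KLR degree, we see that the new matrices satisfy the KLR relations modulo $p^2$. Thus $D^\la$ also lifts over the integral KLR algebra.

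By \cite[Theorem A]{EK}, a RoCK block of weight $d$ of this algebra is Morita equivalent over $\Z$ to a zigzag Schur algebra. The degree zero part of the latter is
$$\bigoplus_{d_1+\dots+d_{p-1}=d}S(d,d_1)_\Z\otimes\dots\otimes S(d,d_{p-1})_\Z.$$
The module $D^\la$ corresponds to an irreducible module $L_1\boxtimes\dots\boxtimes L_{p-1}$ over the summand with $d_k=|\la^{[k]}|$, see \cite[\S\S3.2, 3.4]{GKM}. Restricting the lift to the $k$th factor shows that a multiple of $L_k$ lifts. So each $L_k$ lifts.
\end{proof}

We also need the following consequence of \cite[Theorem 132]{T}. Let $\la,\ka$ be $p$-regular partitions in a RoCK block. Then $[S^\la:D^\ka]=0$ unless $\sum_{k\leq j}|\ka^{[k]}|\geq\sum_{k\leq j}|\la^{[k]}|$ for all $j$. If equality holds for all $j$, then
\begin{equation}\label{ETurner}
[S^\la:D^\ka]=\prod_k[\De((\la^{[k]})'):L((\ka^{[k]})')].
\end{equation}

\begin{Proposition}\label{PWRoCK}
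If $\la\in\cW$ lies in a RoCK block, then $\la^{[k]}=\varnothing$ for all $k\geq2$.
\end{Proposition}
\begin{proof}
Otherwise take the largest $k$ with $\la^{[k]}\neq\varnothing$, so $2\leq k\leq p-1$. By two applications of Lemma~\ref{LSplit}(i), we may apply star operators modulo $2$ to the partition displayed on the runners of ranks $k$ and $k+1$. This is a staircase plus $2\la^{[k]}$. The operators $e_i^*$ remove its columns one at a time, and each step either preserves $\la^{[k]}$ or removes its first column. Stop when one column of $\la^{[k]}$ is left, and return to a RoCK block by reflections. So we may assume that $\la^{[k]}=(1^r)$.

Suppose that $r<p$. Let $g$ and $g'$ be the first gaps on the runners of ranks $k$ and $k-1$. The beads $g+p$ and $g'-p$ give a non-zero term of (\ref{ESum}). The only hooks in its window of length divisible by $p$ have lengths $p,2p,\dots,rp$. This contradicts Lemma~\ref{LWindow}.

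Suppose that $r\geq p$, and let $p^j\leq r<p^{j+1}$. The Weyl module $\De((r))$ has one-dimensional weight spaces, on which the form is given by multinomial coefficients. For the weight $(r-p^j,p^{j-1},\dots,p^{j-1})$ this coefficient has valuation $1$. So some $L(\sigma')$ has multiplicity $1$ in the sum formula for $(1^r)$.

Let $\ka$ be obtained from $\la$ by replacing $\la^{[k]}$ with $\sigma$. A non-zero term of (\ref{ESum}) involving two runners transfers weight to a longer runner, and so does not contain $L(\ka')$. The terms on a single runner reproduce the sum formula for the corresponding component of the quotient. By (\ref{ETurner}), $L(\ka')$ has multiplicity $1$ in (\ref{ESum}), a contradiction.
\end{proof}

\begin{Corollary}\label{CRoCK}
\begin{enumerate}
\item[(i)] If $\la\in\cL$ lies in a RoCK block, then $\la^{[k]}=\varnothing$ for $k\neq1,p-1$, and $\la\in\cJ$.
\item[(ii)] If $\nu\in\cW\cap\cJ$, then all runners of $\nu$ of rank at least $2$ are flush.
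\end{enumerate}
\end{Corollary}
\begin{proof}
(i) Apply Lemma~\ref{LSplit}(ii), with $S$ the runners of ranks $1,\dots,p-2$. The result is in $\cW$ by Lemma~\ref{LFew}. Return to a RoCK block by interchanging runners, and apply Proposition~\ref{PWRoCK} and (\ref{ELabel}).

(ii) Reflect $\nu$ into a RoCK block. By Proposition~\ref{PWRoCK} and (\ref{ELabel}), a Specht label of $\nu$ has no low non-flush runner. So it is $p$-regular, and equals $\nu$.
\end{proof}

\section{Partitions on two runners}\label{STwo}

\subsection{Central characters}
Let $x_1,\dots,x_n\in\Z_p\Si_n$ be the Jucys--Murphy elements. Let $1_l(x_k)\in\Z_p[x_k]$ be the idempotent for the eigenvalues congruent to $l$ modulo $p$, and set
$$P_l:=\sum_k\big(x_k1_l(x_k)-(x_k-1)1_{l+1}(x_k)\big).$$
On $S^\ka_{\Z_p}$ this acts as the sum of the beads of $\ka$ on runner $l$, normalized to be zero for $\ka=\varnothing$. So $P_l$ is central.

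For $\la\in\cL$, the lift of $D^\la$ is unique by Theorem~\ref{TKM}, and $P_l$ acts on it by a scalar $P_l(\la)\in\Z/p^2$. With $\rho$ the core of $\la$, define
$$z_l(\la):=\big(P_l(\la)-P_l(\rho)\big)/p\in\F_p.$$

\begin{Lemma}\label{LZ}
We have $\sum_lz_l(\la)=\wt(\la)$ in $\F_p$. The operators $e_i^*,f_i^*$ preserve $z_l$ for $l\neq i-1,i$. An $i$-reflection interchanges $z_{i-1}$ and $z_i$.
\end{Lemma}
\begin{proof}
The first two assertions follow from the definition of $P_l$, since $\sum_lP_l=n$. For the third, let $\eps_i(\la)=0$ and $N:=\phi_i(\la)\geq0$.

Let $e,f$ be $i$-restriction and $i$-induction on class functions, and put $f^{(k)}:=f^k/k!$, $f^{(-1)}:=0$ and $f_1:=[P_i,f]$. These operators preserve $\Z_p$-valued class functions, since $f^{(k)}$ is a block component of induction with the trivial character. On ordinary irreducible characters, $f_1$ adds an $i$-node and multiplies by its content. It follows that
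$$[P_i,f^{(k)}]=f^{(k-1)}f_1,\qquad[e,f_1]=P_{i-1}-P_i+b,$$
where the scalar $b$ depends only on the core.

Choose a $\Z_p$-valued class function $\chi$ in the block of $\la$ which reduces to the character of the lift. Modulo $p^2$ we have $e\chi\equiv0$ and $f^{(N+1)}\chi\equiv0$, hence $f^{(N)}f_1\chi\equiv0$. Apply $e$ and use that $f_1\chi$ has $\mathfrak{sl}_2$-weight $N-2$. This gives
$$f^{(N)}[e,f_1]\chi\equiv f^{(N-1)}f_1\chi=[P_i,f^{(N)}]\chi.$$
Now $f^{(N)}\chi$ reduces to the character of the lift of $D^{f_i^*\la}$, which is non-zero modulo $p$. So $P_i(f_i^*\la)=P_{i-1}(\la)+b$. The same holds for the core, whence $z_i(f_i^*\la)=z_{i-1}(\la)$. The other equality follows from the first two assertions.
\end{proof}

\begin{Lemma}\label{LColumn}
Let $\la\in\cL$ have first gap $g$, and suppose that runner $k$ has no bead beyond $g$. Then the partition $\la^-$ obtained by removing the first column is in $\cL$, and $z_{l-1}(\la^-)=z_l(\la)$ for $l\not\equiv k,g$.
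\end{Lemma}
\begin{proof}
Apply $e_{k+1}^*,e_{k+2}^*,\dots,e_{k-1}^*$ in turn. At the step $e_l^*$, runner $l-1$ has no bead beyond $g$. So all beads beyond $g$ on runner $l$ move, and the step is a reflection unless $l\equiv g$. The result is $\la^-$, and Lemma~\ref{LZ} applies.
\end{proof}

\subsection{A logarithmic bound}
By a \emph{two-runner partition} we mean $\la\in\cL$ together with two runners containing all beads beyond its first gap. It is split along these runners, with empty lower partition. Let $\eta$ be its upper partition, and let $\mu$ be the strict partition obtained from $\eta$ by deleting pairs of equal parts.

Deleting such a pair deletes two consecutive beads from the abacus of $\eta$. This respects the two runners and the reduced signatures, and commutes with the crystal operators modulo $2$ and with removal of the first column. So by Lemmas~\ref{LSplit} and~\ref{LColumn}, we can apply star operators to $\mu$, or remove its first column, while staying among two-runner partitions. These operations do not increase $\wt(\la)$.

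\begin{Lemma}\label{LValues}
For each of the two chosen runners $l$, the number $z_l(\la)$ is the weight of the corresponding runner of $\mu$, taken modulo $p$.
\end{Lemma}
\begin{proof}
Let $\theta,\theta'\in\F_p$ be the two differences which are claimed to vanish. They are preserved by the reflections of Lemma~\ref{LSplit}(i). We use induction on $|\eta|$. If $\eta=\varnothing$, then $\la$ is a core and the result is clear.

Otherwise, remove columns from $\la$ until $\eta$ loses its first column. By Lemma~\ref{LColumn}, this preserves the difference for the runner not containing the first gap of $\eta$. So one of $\theta,\theta'$ is zero.

If $\mu\neq\varnothing$, some $e_i^*$ makes $\eta$ smaller. It preserves $\theta+\theta'$ by Lemma~\ref{LZ}, because it lowers $\wt(\la)$ and the $2$-weight of $\mu$ by the same amount. So $\theta+\theta'=0$. If $\mu=\varnothing$, then $\eps=\phi=0$ for one of the residues modulo $2$, and Lemma~\ref{LZ} gives $\theta=\theta'$.
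\end{proof}

\begin{Corollary}\label{CCancel}
Suppose that, for one residue modulo $2$, the only removable node of $\mu$ is in row $a+1$, and that it cancels against an addable node in row $a$. Then $p\mid\mu_a-\mu_{a+1}+2$.
\end{Corollary}
\begin{proof}
The operator $f^*$ for this residue is a reflection. By Lemmas~\ref{LZ} and~\ref{LValues}, it interchanges the two runner weights of $\mu$ modulo $p$. On the abacus it interchanges the runners, except that the beads of rows $a$ and $a+1$ stay in place. So the new weights differ from the interchanged ones by $\pm(\mu_a-\mu_{a+1}+2)/2$.
\end{proof}

\begin{Proposition}\label{PTwo}
Let $\la\in\cL$ be split along the runners $i-1,i$. If $\eps_i(\la)\geq1$ and $\phi_i(\la)\geq2$, then $\eps_i(\la)+\phi_i(\la)=O(\log\wt(\la))$.
\end{Proposition}
\begin{proof}
Put $w:=\wt(\la)$. By Lemma~\ref{LSplit}(ii) we may pass to a two-runner partition. The \emph{type} of a non-zero row $a$ of $\mu$ is the parity of $\mu_a-a$. For each residue, the rows of one type have removable nodes and the rows of the other type have addable nodes. We list types from the top, writing $X,Y$ for the two types in either order. By assumption both types occur, and $\mu$ has at least $\eps_i(\la)+\phi_i(\la)-1$ rows.

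{\sf Step 1.} Apply the two operators $f^*$ alternately. The size of $\mu$ grows and its $2$-weight does not, so eventually all rows have the same type. Replace $\mu$ by the last partition for which both types occur. It is obtained from a partition of constant type by shortening the lowest rows. So it has type $Y^rX^t$, with $r,t\geq1$ and
$$h:=r+t\geq\eps_i(\la)+\phi_i(\la)-1.$$

{\sf Step 2.} Suppose that the type is $X^mY^rX^t$ with $t\geq r$. Apply $e^*$ for the residue of the removable nodes in the $X$-rows. The result has type $Y^{m+r}X^rY^{t'}$ with $t'\in\{t-r,t-r-1\}$. Start with $m=0$ and repeat while $t\geq r$. If $k\geq1$ steps are made, then $m=kr$ and $h\leq m+2r+k\leq4m$. If none is made, then $r>h/2$. In either case, after removing columns, we may assume that $\mu$ has type $X^mY$ with $m\geq h/4$. Put $c_a:=\mu_a-\mu_{a+1}$ for $a<m$.

{\sf Step 3.} Apply the operators $f^*$ alternately, beginning with the residue of the addable nodes in the $X$-rows. At each of the first $m$ steps there is exactly one removable node of the relevant residue. The cancelling pairs lie in rows $(m,m+1),(m-1,m),\dots,(1,2)$. When rows $a,a+1$ cancel, with $a<m$, their lengths differ by $c_a+1$. By Corollary~\ref{CCancel}, $p\mid c_a+3$ for all $a<m$.

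{\sf Step 4.} Return to the partition at the end of Step 2, and remove columns until $\mu$ has type $X^m$. Apply the operators $f^*$ until its first $m$ rows are longer than all the deleted parts of $\eta$. Then remove columns until those parts disappear and the first gap of $\la$ is that of $\eta$. All beads beyond the first gap now lie on one runner, so $\la\in\cW$ by Lemma~\ref{LFew}. For $a<m$ we have
$$\la_a-\la_{a+1}+1=p(c_a+1)/2\equiv-p\pmod{p^2}.$$
These numbers are at most $p(w+1)$. So $m=O(\log w)$ by Lemma~\ref{LTwoRows}.
\end{proof}

\section{Connecting to irreducible Specht modules}\label{SConnect}

We move $\la\in\cL_n$ towards a RoCK block, and show that the last step which is not a reflection occurs early.

\subsection{Runners of consecutive ranks}

\begin{Lemma}\label{LConsec}
Let $\la\in\cL$, $\eps_i(\la)\geq1$, $\phi_i(\la)\geq2$ and $\nu:=e_i^*\la\in\cJ$. Suppose that in $\nu$ we have $Q_k-Q_{k+1}\geq2$ for all $k$, and that the runners $i-1,i$ have ranks $l,l+1$. Then $l\in\{1,p-1\}$ and $Q_l-Q_{l+1}=O(\log\wt(\la))$. If $\la\in\cW$, then $l=1$.
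\end{Lemma}
\begin{proof}
Suppose first that $\la\in\cW$ and $l\geq2$. By Corollary~\ref{CRoCK}(ii), the runners $i-1,i$ of $\nu$ are flush. Let $y$ be the lowest position to which a bead is moved in passing from $\nu$ to $\la$. As $\phi_i(\la)\geq2$, the partition $\la$ has beads $y-p-1,\ y$ and gaps $y-2p,\ y+p-1$. This is a non-zero term of (\ref{ESum}) with window shorter than $3p\leq p^2$, contrary to Lemma~\ref{LWindow}.

In general, we may move a runner past a shorter right neighbour, treating the runners $i-1,i$ as a single unit. If the unit is not involved, use an operator $f_j^*$ commuting with $\tilde f_i$. Otherwise use Lemma~\ref{LA2}(ii), in which $a=0$ by Lemma~\ref{LJ}. These moves change $\nu$ by reflections. They preserve $\wt(\la)$ and the two numbers $\eps,\phi$ attached to the unit.

If $l=1$, move the unit repeatedly past the other runners, until $\la$ is split along it. Proposition~\ref{PTwo} and (\ref{EWt}) give the bound. The case $l=p-1$ follows by applying the Mullineux involution, which reverses the ranks.

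It remains to exclude $2\leq l\leq p-2$. Here $p\geq5$, and by the same symmetry we may assume that $l\leq p-3$. Move the other runners repeatedly past the two shortest ones, until $\la$ and $\nu$ are split along the runners of ranks $1,\dots,p-2$. By Lemmas~\ref{LSplit} and~\ref{LFew}, we can then empty their common lower partition and make the two runners of the unit adjacent again, arriving in $\cW$. This contradicts the first paragraph.
\end{proof}

\subsection{Paths in the affine Weyl group}
Let $W$ be the Weyl group of $\widehat{\mathfrak{sl}}_p$. For $x\in W$, let $f_x$ be the product of the $f_i^*$ along a reduced word for $x$. Let $\Phi$ be the finite root system with simple roots $\al_1,\dots,\al_{p-1}$, and let $\de$ be the null root. The weight $\La(\la):=\La_0-\operatorname{cont}(\la)$ satisfies $(\La(\la),\La(\la))=-2\wt(\la)$, where $(\La_0,\La_0)=0$.

Call $x$ \emph{outward} if the positive roots which it makes negative are
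$$\{\ga+k\de\mid\ga\in\Phi^+,\ 0\leq k<n_\ga(x)\}$$
for some numbers $n_\ga(x)\geq0$. In the left weak order, $x\leq y$ if and only if $n_\ga(x)\leq n_\ga(y)$ for all $\ga$. For a dominant $\xi\in\Z\Phi$, the translation $t_\xi$ is outward. So is $xt_\xi$ for outward $x$, with $n_\ga(xt_\xi)=n_\ga(x)+(\xi,\ga)$.

Fix a $p$-regular partition $\la$ of $n$. For outward $x$, write
$$x^{-1}\La(f_x\la)=\La_0+v_x+d_x\de\qquad(v_x\in\Z\Phi).$$
A step $x<s_ix$ between outward elements \emph{crosses} the root $x^{-1}\al_i=\ga+k\de$, where $k=n_\ga(x)$. With $\eps:=\eps_i(f_x\la)$ and $\phi:=\phi_i(f_x\la)$, we have
\begin{equation}\label{EStep}
v_{s_ix}=v_x+\eps\ga,\qquad d_{s_ix}=d_x+\eps k,\qquad\phi-\eps=(v_x,\ga)+k.
\end{equation}
Call the step a \emph{jump} if $\eps>0$; the other steps are reflections.

We have $d_x\geq-n$ and $(v_x,v_x)+2d_x\leq0$. So $(v_x,v_x)\leq2n$, every jump has $\eps\leq2\sqrt n$, and there are no jumps with $k>n$. Hence $v_x$ has a constant value $v$ when all $n_\ga(x)>n$. For every outward $x$, the difference $v-v_x$ is a sum of positive roots.

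\begin{Lemma}\label{LDeep}
The weight $v$ is dominant. If a step $x<s_ix$ crosses $\ga+k\de$ with $k\geq1$, and $v_{s_ix}=v$, then $\phi-\eps\geq k$.
\end{Lemma}
\begin{proof}
For $\ga\in\Phi^+$, let $\Phi_\ga$ be the standard parabolic subsystem with highest root $\ga$. Choose a dominant $\zeta\in\Z\Phi$ orthogonal to $\Phi_\ga$, with $(\zeta,\beta)>n$ for all other $\beta\in\Phi^+$. Above $t_\zeta$, all jumps are by roots in $\Phi_\ga^+$, so $(v_y,\ga)$ is non-decreasing in $y$. Just after crossing $\ga+0\de$ it equals $\phi+\eps\geq0$. Thus $(v_y,\ga)\geq0$ whenever $y\geq t_\zeta$ and $n_\ga(y)\geq1$. In particular, $v$ is dominant.

For the second assertion take $y:=xt_\zeta$. The difference $v_y-v_x$ is a sum of positive roots outside $\Phi_\ga$. But $v-v_y$ is a sum of positive roots, and $v-v_x=\eps\ga$. So $v_y=v_x$, whence $(v_x,\ga)\geq0$. Now use (\ref{EStep}).
\end{proof}

Identify $\Z\Phi$ with the vectors in $\Z^p$ of sum zero. Subdivide the dominant cone by the hyperplanes
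\begin{equation}\label{EHyp}
\xi_l+\xi_m=\xi_a+\xi_b\qquad(l<a<m,\ l<b<m),
\end{equation}
and fix, once and for all, a lattice point in the interior of each resulting chamber. Let $\xi$ be the point for a chamber whose closure contains $v$. Fix a reduced word for $t_\xi$, and apply the corresponding operators $f_i^*$ to $\la$ periodically. Let $N(\la)$ be the number of the period containing the last jump, or $0$ if there is none.

Name the runners $0,\dots,p-1$ by $1,\dots,p$, and let $s_i$ interchange the names of the runners $i-1$ and $i$. For $\ga=\al_l+\dots+\al_{m-1}$, the number $n_\ga(x)$ counts how often the runner named $l$ has passed the runner named $m$. So, after the last jump, the core in period $N$ has
\begin{equation}\label{EQ}
Q_l-Q_m=(v+N\xi,\ga)+O(1).
\end{equation}
Once $N$ exceeds a constant, the names agree with the ranks. In particular, the path eventually stays in RoCK blocks, where the quotient no longer changes. We call this the \emph{limit quotient} of $\la$.

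\subsection{Proof of Theorem~\ref{TD}}
Let $\la\in\cL_n$. By Corollary~\ref{CRoCK}(i) the path enters $\cJ$, and so all partitions after the last jump are in $\cJ$. Theorem~\ref{TD} therefore follows from:

\begin{Proposition}\label{PLast}
There is a constant $N_0$ with the following property. If $\la\in\cL_n$ and $N(\la)>N_0$, then $N(\la)=O(\log n)$. If in addition $\la\in\cW_n$, then the rank $1$ component of its limit quotient has $O(\log n)$ rows.
\end{Proposition}
\begin{proof}
Put $N:=N(\la)$, and let $\mu\mapsto f_i^*\mu$ be the last jump. Then $r:=\eps_i(\mu)\geq1$ and $\nu:=e_i^*\mu\in\cJ$. Formula (\ref{EQ}) holds for $\nu$, so $Q_k-Q_{k+1}\geq N-O(1)$ for all $k$. Let $l<m$ be the ranks of the runners $i-1,i$ in $\nu$. By (\ref{EWt}) and Lemma~\ref{LDeep},
$$Q_l-Q_m-r=\phi_i(\mu)+O(1)\geq N-O(1).$$
By the choice of $\xi$, for all $a,b$ as in (\ref{EHyp}) the numbers $Q_l-Q_a$ and $Q_b-Q_m$ differ by at least $N-O(1)$. So $r$ cannot be within $N/3$ of a number of each kind. We assume that
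\begin{equation}\label{EFar}
|r-(Q_l-Q_a)|\geq N/3-O(1)\qquad(l<a\leq m).
\end{equation}
The other case is symmetric, with $i+1$ in place of $i-1$ below.

Suppose that $m>l+1$, and choose $k$ with $l<k<m$. Using $O(1)$ star operators which commute with $\tilde f_i$, make the runner of rank $k$ the left neighbour of runner $i-1$. By Lemma~\ref{LJ}, this changes the numbers $Q_a$ by $O(1)$. Moreover, for $j:=i-1$ we have
$$\eps_j(\nu)=Q_l-Q_k+O(1),\qquad\eps_i(e_j^*\nu)=0.$$
The second equality holds because the runners $i-1,i$ of $e_j^*\nu$ have ranks $k<m$. By (\ref{EFar}), $r\neq\eps_j(\nu)$, so Lemma~\ref{LA2} applies. In case (i), it replaces $(l,m,r)$ by $(l,k,r)$. In case (ii), it replaces $(l,m,r)$ by $(k,m,r-\eps_j(\nu))$. In both cases the new $\nu$ is in $\cJ$, the numbers $Q_a$ change by $O(1)$, and (\ref{EFar}) persists.

After fewer than $p$ such steps we have $m=l+1$ and $r\geq1$. Also $\phi_i(\mu)\geq N/3-O(1)\geq2$, if $N_0$ is large enough. Only star operators have been used. So $\mu\in\cL$, $\wt(\mu)\leq n$, and $\mu\in\cW$ if $\la\in\cW$. Lemma~\ref{LConsec} gives
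$$N-O(1)\leq Q_l-Q_{l+1}=O(\log n).$$

If $\la\in\cW$, then $l=1$. So $Q_1-Q_2=O(\log n)$ just after the last jump. From then on, the runners of a Specht label are only interchanged. Hence the rank $1$ component of the limit quotient, if non-empty, is already displayed on the high runner. If it has $s$ rows, the first gap on that runner is $p(Q_1-s)$. This exceeds the last bead on the runner of rank $2$, so $s\leq Q_1-Q_2+1$.
\end{proof}

\section{Proof of Theorems~\ref{TA} and~\ref{TB}}\label{SCount}

By Lemma~\ref{LClosed}, it suffices to bound $|\cL_n|$ from above and $|\cW_n|$ from below.

\subsection{The upper bound}
A $p$-regular partition $\mu$ is determined by $f_i^*\mu$ and $\eps_i(\mu)$. So $\la$ is determined by its limit quotient together with its core, the point $\xi$, the number $N=N(\la)$, and the values of $\eps$ in the first $N$ periods. There are $n^{O(1)}$ cores of size at most $n$. Hence, for given $N$ and given limit quotient, there are at most $n^{O(N+1)}$ partitions $\la$.

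Let $\la\in\cW_n$. By Proposition~\ref{PWRoCK}, its limit quotient consists of a single partition $\al$, of size at most $n/p$. If $N(\la)\leq N_0$, we count the possible $\al$ by Proposition~\ref{PTransfer}. If $N(\la)>N_0$, then by Proposition~\ref{PLast} both $N(\la)$ and the number of rows of $\al$ are $O(\log n)$. So $G(n):=\sum_{d\leq n}|\cW_d|$ satisfies
$$G(n)\leq n^{C_1}G(\lfloor n/p\rfloor)+n^{C_1\log n}\qquad(n\geq2)$$
for some constant $C_1$. Iterating $O(\log n)$ times gives $G(n)\leq\exp(O(\log^2n))$.

For $\la\in\cL_n$, Theorem~\ref{TC} leaves at most $G(n)^2$ limit quotients for each choice of the other data, and $N(\la)=O(\log n)$. Therefore
$$|\cL_n|\leq n^{O(\log n)}G(n)^2\leq\exp(O(\log^2n)).$$

\subsection{The lower bound}
Recall that $\la$ is a \emph{Carter partition} if, for every gap $g$, the number $\val(y-g)$ is the same for all beads $y>g$. For such $\la$ the sum (\ref{ESum}) vanishes, so $\la\in\cW$.

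Let $h\geq2$, let $u\in\{0,2,3,\dots,p-1\}$, and let $\al$ be a Carter partition with fewer than $h$ rows. Let $\la$ be the partition whose beads, up to a shift, are
$$\Z_{<0}\cup\{u\}\cup\{1+p(\al_a-a+h)\mid1\leq a\leq h\}.$$
A gap congruent to $1$ is followed only by beads congruent to $1$, and any other gap is followed by no bead on its own runner. So $\la$ is a Carter partition. It has at most $h+1$ rows, and
$$|\la|=p|\al|+u+(p-1)\tbinom h2.$$
The size $u+(p-1)\binom h2$ of its core determines $h$ and $u$, so $\la$ determines $(h,u,\al)$. For a prescribed value of $|\la|$ modulo $p$, a suitable $u$ exists for all $h$ outside at most two residue classes modulo $p$.

Let $n$ be large, $H:=\lfloor n^{1/4}\rfloor$, $k:=\lfloor\log_pH\rfloor$ and $n_0:=n$. For $j=1,\dots,k$ in turn, choose $u_j$ and
$$2(k-j+1)H\leq h_j<(2k-2j+3)H$$
so that $n_j:=\big(n_{j-1}-u_j-(p-1)\binom{h_j}2\big)/p$ is an integer. There are at least $\lfloor H/p\rfloor$ choices at each step, and $n_k\geq n^{3/4}-O(n^{1/2}\log^2n)>0$.

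Start from $\al=(n_k)$, and apply the construction with $(h_k,u_k),\dots,(h_1,u_1)$. This gives at least $\lfloor H/p\rfloor^k\geq e^{c\log^2n}$ distinct Carter partitions of $n$, for some $c>0$. The proof of Theorems~\ref{TA} and~\ref{TB} is complete.

\begin{thebibliography}{GKM}

\bibitem[BM]{BM} B. Boehmler and R. Marczinzik, preprint proving the Kleshchev--Martin conjecture, posted on Hexagon, December 13, 2026.

\bibitem[Br]{Br} J. Brundan, Modular branching rules and the Mullineux map for Hecke algebras of type A, {\em Proc. London Math. Soc.} {\bf 77} (1998), 551--581.

\bibitem[BSW]{BSW} J. Brundan, A. Savage and B. Webster, Kleshchev--Martin conjecture for cyclotomic KLR algebras of affine type A, arXiv:2612.41395.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, {\em Ann. of Math.} {\bf 167} (2008), 245--298.

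\bibitem[CT]{CT} J. Chuang and K. M. Tan, Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module, {\em J. Algebra} {\bf 248} (2002), 765--779.

\bibitem[EK]{EK} A. Evseev and A. Kleshchev, Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality, {\em Ann. of Math.} {\bf 188} (2018), 453--512.

\bibitem[F]{F} M. Fayers, Irreducible Specht modules for Hecke algebras of type A, {\em Adv. Math.} {\bf 193} (2005), 438--452.

\bibitem[GKM]{GKM} H. Geranios, A. Kleshchev and L. Morotti, On self-extensions of irreducible modules over symmetric groups, {\em Trans. Amer. Math. Soc.} {\bf 375} (2022), 2627--2676.

\bibitem[HTY]{HTY} J. Hong, A. Touz\'e and O. Yacobi, Polynomial functors and categorifications of Fock space, in {\em Symmetry: Representation Theory and Its Applications}, Progr. Math. {\bf 257}, Birkh\"auser, 2014.

\bibitem[HM]{HM} J. Hu and A. Mathas, Seminormal forms and cyclotomic quiver Hecke algebras of type A, {\em Math. Ann.} {\bf 364} (2016), 1189--1254.

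\bibitem[J1]{J1} G. D. James, {\em The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. {\bf 682}, Springer, 1978.

\bibitem[J2]{J2} G. D. James, On the decomposition matrices of the symmetric groups III, {\em J. Algebra} {\bf 71} (1981), 115--122.

\bibitem[JP]{JP} G. D. James and M. H. Peel, Specht series for skew representations of symmetric groups, {\em J. Algebra} {\bf 56} (1979), 343--364.

\bibitem[K]{K} A. Kleshchev, {\em Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[LM]{LM} B. Leclerc and H. Miyachi, Some closed formulas for canonical bases of Fock spaces, {\em Represent. Theory} {\bf 6} (2002), 290--312.

\bibitem[Ly]{Ly} S. Lyle, Some $q$-analogues of the Carter--Payne theorem, {\em J. Reine Angew. Math.} {\bf 608} (2007), 93--121.

\bibitem[Ma]{Ma} A. Mathas, {\em Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, Univ. Lecture Ser. {\bf 15}, Amer. Math. Soc., 1999.

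\bibitem[MM]{MM} K. Misra and T. Miwa, Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$, {\em Comm. Math. Phys.} {\bf 134} (1990), 79--88.

\bibitem[TZ]{TZ} P. H. Tiep and A. E. Zalesskii, Mod $p$ reducibility of unramified representations of finite groups of Lie type, {\em Proc. London Math. Soc.} {\bf 84} (2002), 439--472.

\bibitem[T]{T} W. Turner, Rock blocks, {\em Mem. Amer. Math. Soc.} {\bf 202} (2009), no. 947.

\end{thebibliography}

\end{document}
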